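# Exactly quantized circular dichroism of a topological superfluid at any pairing strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular shaking measures the Chern number of an insulator. For a chiral $p_x+ip_y$ superfluid, the known signal is topological only up to a correction of order $\Delta^2/\mu^2$. We remove this correction with a number-conserving circular drive that acts on the relative momentum of the Cooper pairs. In self-consistent time-dependent BCS theory at zero temperature, collective modes included, the normalized difference of integrated excitation rates is exactly half the Chern number. This holds at any pairing strength and requires neither a conserved spin nor rotational symmetry. The ideal drive is discontinuous at zero momentum. We prove that this is unavoidable in its class, and that smoothing it over a momentum range $\lambda$ costs only $O(\lambda^4)$. For a finite cloud we derive a sum rule valid for any interaction. For a Bogoliubov-de Gennes state in a smooth trap, it measures the Chern number times the area of the topological core.

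## I. Introduction

Two-dimensional topological superfluids host Majorana modes, which makes them a central target for quantum simulation and computation [1,2]. Atomic gases offer several routes to this phase, including Bose-Fermi mixtures [3] and spin-orbit-coupled fermions [4]. Identifying the phase is difficult, because its Chern number $C$ does not fix a quantized particle Hall conductance. A quantized spin Hall response exists when a spin component is conserved [2,5], but a spin-polarised gas has no such quantity.

In insulators, $C$ can be obtained from the differential integrated rate (DIR), which compares the excitation rates under two opposite circular drives [6,7]. Midtgaard, Wu, Goldman and Bruun [8] applied this idea to the $p_x+ip_y$ superfluid. For a force of amplitude $\mathcal E$ and an area $\mathcal A$, they found within BCS theory

$$
\Delta\Gamma/\mathcal A=\tfrac12\mathcal E^2C+O(\Delta^2/\mu^2). \tag{1}
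$$

The correction grows with the gap, so a high critical temperature competes with a topological signal.

Other probes have been studied. Uniform shear gives the Hall viscosity, which measures the angular momentum of a pair and does not distinguish the topological from the trivial phase [9]. Nardin *et al.* turned the shear generators into a dichroic probe of quantum Hall systems [10], and Oblak and Estienne studied nonlinear area-preserving deformations of Hall droplets [11]. The chiral central charge enters the dispersion of the odd viscosity [12] and the calibrated absorption of a Majorana edge [13]. Information on $C$ is also contained in momentum-space occupations and time-of-flight images [14]. To our knowledge, no exactly quantized bulk dichroism is known for a superfluid without a conserved spin.

Here we construct such a probe. We replace the uniform force by a nonlinear area-preserving flow in momentum space, and obtain Eq. (1) with no correction term. The order parameter is allowed to respond to the drive. We then show that the quantized signal survives in a smoothly trapped cloud, where the total DIR of a uniform force vanishes.

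## II. Quantized response of a uniform superfluid

Consider a translation-invariant gas of fermions with $M$ internal states and a static, number-conserving two-body interaction. Spin-orbit and Zeeman terms are allowed. We set $\hbar=1$ and write $\int_{\mathbf k}=\int d^2k/(2\pi)^2$.

A BCS state is described by the $2M\times2M$ projector $(\rho_{\mathbf k})_{\alpha\beta}=\langle\Phi^\dagger_{\mathbf k\beta}\Phi_{\mathbf k\alpha}\rangle$, where $\Phi_{\mathbf k}=(a_{\mathbf k},a^\dagger_{-\mathbf k})^T$. Its grand potential per area $\mathcal G[\rho]$ defines the Bogoliubov-de Gennes (BdG) Hamiltonian through

$$
\delta\mathcal G=\tfrac12\int_{\mathbf k}\mathrm{tr}\,\big(H_{\mathbf k}[\rho]\,\delta\rho_{\mathbf k}\big).
$$

Hartree and Fock terms may be included. The minimiser $\rho^0$ projects on the negative-energy states of $H^0=H[\rho^0]$. Its Berry curvature and Chern number are

$$
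F=i\,\mathrm{tr}\,\rho^0[\partial_{k_x}\rho^0,\partial_{k_y}\rho^0],\qquad C=\int\frac{d^2k}{2\pi}\,F. \tag{2}
$$

We make two assumptions.

1. $H^0_{\mathbf k}$ is smooth and gapped, and $\rho^0_{\mathbf k}$ approaches the vacuum at large $k$ fast enough for the integrals below to converge.
2. The minimum is nondegenerate apart from the global phase, in the sense specified after Eq. (11).

### The drive

Given a complex stream function $G(\mathbf p)$, define

$$
\mathbf v=(\partial_{p_y}G,\,-\partial_{p_x}G),\qquad o=\mathbf r\cdot\mathbf v(\mathbf p),\qquad S=\mathrm{Im}(v_x^*v_y). \tag{3}
$$

Since $\nabla\cdot\mathbf v=0$, the ordering in $o$ is immaterial. The function $S$ is the Jacobian of the map $\mathbf p\mapsto(\mathrm{Re}\,G,\mathrm{Im}\,G)$. With $O=\sum_i o_i$ summed over particles, the two circular drives are

$$
V_+=\mathcal E\,O\,e^{-i\Omega t}+\text{h.c.},\qquad V_-=\mathcal E\,O^\dagger e^{-i\Omega t}+\text{h.c.} \tag{4}
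$$

They conserve particle number and do not act on the internal state. The excitation rates $\Gamma_\pm$ are the absorbed powers divided by $\Omega$, and the DIR is

$$
\Delta\Gamma=\tfrac12\int_0^\infty d\Omega\,[\Gamma_+(\Omega)-\Gamma_-(\Omega)]. \tag{5}
$$

Let $\phi$ be the polar angle of $\mathbf p$. The stream functions

$$
G_j=-\frac{i}{\sqrt j}\,p\,e^{ij\phi},\qquad j=1,2,\dots \tag{6}
$$

all have $S=1$. For $j=1$ one finds $o=x+iy$, the uniform force of Refs. [6,8]. Our probe is $j=2$, for which

$$
o=\frac{3(x+iy)e^{i\phi}+(x-iy)e^{3i\phi}}{2\sqrt2}. \tag{7}
$$

Now $\mathbf v$ is odd in $\mathbf p$. The two members of a Cooper pair feel opposite forces, so their total momentum stays zero. The following derivation holds for any bounded, odd, divergence-free $\mathbf v$.

### Self-consistent response

In Nambu space, $o$ acts as $o\oplus(-o^T)$. Transposition preserves $\mathbf r$ and reverses $\mathbf p$, so $-o^T=o$ for odd $\mathbf v$. The drive is therefore $i\mathbf v\cdot\nabla_{\mathbf k}$ times the identity matrix. Under $V_+$, the time-dependent BCS equation closes exactly on translation-invariant states:

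$$
i\partial_t\rho_{\mathbf k}=[H_{\mathbf k}[\rho],\rho_{\mathbf k}]+i\mathcal E\,(\mathbf v e^{-i\Omega t}+\text{c.c.})\cdot\nabla_{\mathbf k}\rho_{\mathbf k}. \tag{8}
$$

For $V_-$, replace $\mathbf v$ by $\mathbf v^*$. The dependence of $H$ on $\rho$ produces the vertex corrections and the collective modes.

A first-order variation $\zeta$ of the projector is block off-diagonal with respect to $\rho^0$ and obeys the particle-hole constraint $\zeta_{-\mathbf k}=-\tau_1\zeta_{\mathbf k}^T\tau_1$. Here $\tau_i$ are the Nambu Pauli matrices. On the complex space of such matrix fields, define

$$
(a,b)=\tfrac12\int_{\mathbf k}\mathrm{tr}\,a^\dagger b,\qquad \Sigma a=[a,\rho^0].
$$

The operator $\Sigma$ is self-adjoint and $\Sigma^2=1$.

The condition $\rho^2=\rho$ fixes the block-diagonal part of the second-order variation to be $(1-2\rho^0)\zeta^2$. Hence

$$
\mathcal G-\mathcal G_0=\tfrac12(\zeta,K\zeta),\qquad K\zeta=|H^0|\zeta+\zeta|H^0|+\Pi\,\delta H[\zeta], \tag{9}
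$$

where $\Pi$ takes the block off-diagonal part. Linearising Eq. (8) gives

$$
i\partial_t\zeta=\Sigma K\zeta+i\mathcal E\,(Xe^{-i\Omega t}+X^\dagger e^{i\Omega t}),\qquad X=\mathbf v\cdot\nabla\rho^0. \tag{10}
$$

We first remove the global phase $Z=i[\tau_3,\rho^0]$, which satisfies $KZ=0$. Since $\Sigma Z=i\Pi\tau_3$, the product $(\Sigma Z,\zeta)$ equals $-i$ times the change in density. Writing $n_{\mathbf k}$ for the momentum distribution, we have

$$
(\Sigma Z,X)=-i\int_{\mathbf k}\mathbf v\cdot\nabla n_{\mathbf k}=0, \tag{11}
$$

because $\mathbf v$ is divergence-free. Also $(\Sigma Z,\Sigma K\zeta)=(Z,K\zeta)=0$. Thus $\zeta$ stays orthogonal to $\Sigma Z$, and the density is constant.

Let $\mathcal H$ be the orthogonal complement of $Z$ and $\Sigma Z$. It is invariant under $\Sigma$. The component of $\zeta$ along $Z$ drops out of the energy and of the evolution of the other components. The component of $X$ along $Z$ drops out of $(X,\Sigma X)$, by Eq. (11) and $(Z,\Sigma Z)=0$. We may therefore project $\zeta$, $X$ and $K$ on $\mathcal H$. Assumption 2 is the statement that $K\geq\kappa>0$ on $\mathcal H$.

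The next step is the standard treatment of a stable random-phase approximation [15]. Put

$$
\eta=K^{1/2}\zeta,\qquad Y=K^{1/2}X,\qquad \mathcal M=K^{1/2}\Sigma K^{1/2}.
$$

The operator $\mathcal M$ is self-adjoint, with bounded inverse $K^{-1/2}\Sigma K^{-1/2}$. Equation (10) becomes

$$
i\partial_t\eta=\mathcal M\eta+i\mathcal E\,(Ye^{-i\Omega t}+Y^\dagger e^{i\Omega t}),
$$

and the absorbed energy per area is $\frac12\|\eta\|^2$.

Write $\eta=\eta_++\eta_+^\dagger$, where $\eta_+$ is driven by $Y$. At long times $\|\eta_+\|^2$ grows at the rate $2\pi\mathcal E^2(Y,\delta(\Omega-\mathcal M)Y)$. The cross term between $\eta_+$ and $\eta_+^\dagger$ contains at most one resonant factor and does not contribute to this rate.

Reversing the drive replaces $Y$ by $Y^\dagger$. Hermitian conjugation commutes with $K$ and anticommutes with $\Sigma$, so it reverses the sign of $\mathcal M$. Therefore

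$$
\frac{\Gamma_\pm(\Omega)}{\mathcal A}=\frac{2\pi\mathcal E^2}{\Omega}\,\big(Y,\delta(\Omega\mp\mathcal M)Y\big). \tag{12}
$$

These spectra depend on the interaction through $K$. In the DIR, however, $K$ cancels:

$$
\frac{\Delta\Gamma}{\mathcal A}=\pi\mathcal E^2(Y,\mathcal M^{-1}Y)=\pi\mathcal E^2(X,\Sigma X)=\frac{\pi\mathcal E^2}{2}\int_{\mathbf k}\mathrm{tr}\,\rho^0[X^\dagger,X].
$$

Using $[X^\dagger,X]=2iS\,[\partial_{k_x}\rho^0,\partial_{k_y}\rho^0]$ and Eq. (2), we obtain

$$
\frac{\Delta\Gamma}{\mathcal A}=\frac{\mathcal E^2}{2}\int\frac{d^2k}{2\pi}\,S(\mathbf k)F(\mathbf k). \tag{13}
$$

The drive (7) has $S=1$, which gives our main result:

$$
\boxed{\;\Delta\Gamma/\mathcal A=\tfrac12\,\mathcal E^2\,C\;} \tag{14}
$$

No expansion in $\Delta/\mu$ has been made. Collective modes shift weight between frequencies but leave Eq. (14) unchanged, provided the integral (5) includes any modes below the pair-breaking threshold.

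### The singularity at zero momentum

The field $\mathbf v$ in Eq. (7) is bounded but discontinuous at $\mathbf p=0$. No odd divergence-free drive can avoid this and remain quantized.

To see why, take $M=1$ and $\mathbf v$ smooth away from the origin. Write $\rho^0=\frac12(1-\hat{\mathbf h}\cdot\boldsymbol\tau)$, so that $F=\frac12\hat{\mathbf h}\cdot\partial_{k_x}\hat{\mathbf h}\times\partial_{k_y}\hat{\mathbf h}$. For a deformation supported near $\pm\mathbf k\neq0$, integration by parts gives

$$
\delta\!\int d^2k\,SF=-\tfrac12\int d^2k\;\hat{\mathbf h}\cdot\delta\hat{\mathbf h}\times\big(\partial_{k_x}S\,\partial_{k_y}\hat{\mathbf h}-\partial_{k_y}S\,\partial_{k_x}\hat{\mathbf h}\big).
$$

The regions near $\mathbf k$ and $-\mathbf k$ contribute equally. Choose a state with $F(\mathbf k)\neq0$, so that the two derivatives of $\hat{\mathbf h}$ are independent. Invariance under all such deformations then forces $\nabla S(\mathbf k)=0$.

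A topological DIR thus requires constant $S$. But a continuous odd field has $\mathbf v(0)=0$, hence $S(0)=0$, and the DIR would vanish identically.

The singularity can be smoothed at small cost. Multiply $G_j$ by a smooth function $\chi(p/\lambda)\in[0,1]$ that equals $0$ for $p\le\lambda/2$ and $1$ for $p\ge\lambda$. Then

$$
S(p)=\frac{(p^2\chi^2)'}{2p}. \tag{15}
$$

Let $\bar F(k)$ be the angular average of $F$. One integration by parts in Eq. (13) gives

$$
\frac{2\Delta\Gamma}{\mathcal A\mathcal E^2}-C=\tfrac12\int_0^\lambda dk\,k^2(1-\chi^2)\,\bar F'(k).
$$

Gauss's theorem bounds $|\bar F'(k)|$ by $\frac k2\max|\nabla^2F|$. Consequently

$$
\left|\frac{2\Delta\Gamma}{\mathcal A\mathcal E^2}-C\right|\le\frac{\lambda^4}{16}\max_{k\le\lambda}|\nabla^2F|. \tag{16}
$$

For any given gapped state, this error can be made arbitrarily small by adjusting the probe alone.

## III. Dichroic probe at strong pairing

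We now specialise to a spin-polarised gas with gap $\Delta_ke^{i\ell\phi}$, where $\Delta_k$ is real and $\ell$ is odd. The Bose-Fermi mixture of Refs. [3,8], with its static induced interaction, has $\ell=1$. Put

$$
\xi_k=\frac{k^2}{2m}-\mu,\qquad E_k=\sqrt{\xi_k^2+\Delta_k^2},\qquad (\cos\theta,\sin\theta)=\frac{(\xi_k,\Delta_k)}{E_k}.
$$

Then $\hat{\mathbf h}=(\sin\theta\cos\ell\phi,\,-\sin\theta\sin\ell\phi,\,\cos\theta)$ and $n_k=\frac12(1-\cos\theta)$. This gives $F=-\ell n_k'/k$. With the orientation of Eq. (2), $C=\ell$ for $\mu>0$ and $C=0$ for $\mu<0$.

For $\ell=1$, the integral that leads to Eq. (1) in Ref. [8] can be written as

$$
\frac{\Delta\Gamma_{[8]}}{\mathcal A\mathcal E^2}=\int\frac{d^2k}{8\pi m}\frac{\Delta_k^2}{E_k^3}=\frac\pi m\left.\frac{\partial n}{\partial\mu}\right|_{\Delta}, \tag{17}
$$

where $n$ is the density. This is a compressibility, as expected from the known Hall response of chiral superfluids [16]. It is positive in both phases. It is also continuous at $\mu=0$, since near $k=0$ the integrand is bounded by a multiple of $1/|\Delta_k|\propto1/k$.

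Equation (14), in contrast, is constant throughout the topological phase and drops to zero at the transition. Increasing the coupling within that phase no longer degrades the signal.

Strong pairing in fact improves the contrast. If the response of the mean field is neglected, $K=2E_k$. The radial and azimuthal components of $\mathbf v$ in Eq. (7) are $\sqrt2e^{2i\phi}$ and $ie^{2i\phi}/\sqrt2$, and Eq. (12) becomes

$$
\frac{\Gamma_\pm}{\mathcal A}=\frac{\pi\mathcal E^2}{4}\int_{\mathbf k}\Big(\sqrt2\,\theta'\mp\frac{\ell\sin\theta}{\sqrt2\,k}\Big)^2\delta(\Omega-2E_k). \tag{18}
$$

At weak coupling $|\theta'|\sim v_F/\Delta$ near the Fermi surface, so the two rates differ by a fraction of order $\Delta/E_F$. This fraction is of order one when $\Delta\sim E_F$.

In the same approximation, a temperature $T$ multiplies the net pair-creation rates by $\tanh(E_k/2T)$. The value inferred for $C$ then changes by at most $2e^{-E_{\min}/T}\int d^2k\,|F|/2\pi$.

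Assumption 2 only excludes additional soft modes, since $K\ge0$ at any minimum. We have not verified it for the Yukawa interaction of the mixture. It does hold for a separable $p$-wave attraction of any strength, whenever the ground state is paired and gapped.

In that model $\Delta_{\mathbf k}=w_k(D_+e^{i\phi}+D_-e^{-i\phi})$. Minimising over $\rho$ at fixed $D_\pm$ leaves the function $u/g+\frac12\int_{\mathbf k}(\xi_k-E_{\mathbf k})$, where $g>0$ is the coupling, $u=|D_+|^2+|D_-|^2$, and

$$
|\Delta_{\mathbf k}|^2=w_k^2\,[u+2|D_+D_-|\cos(2\phi+\gamma)].
$$

The second derivative of $-E_{\mathbf k}$ with respect to $|\Delta_{\mathbf k}|^2$ is positive. The minimum is therefore chiral, say with $D_-=0$, and the function rises quadratically in both $\delta u$ and $|D_-|$. Hence $Z$ is the only zero mode of $K$. Since $K$ differs from $2E_k$ by a finite-rank operator, it is bounded away from zero on $\mathcal H$.

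The drive (7) is harder to produce than shaking. One possible route uses velocity-dependent light shifts. A far-detuned coupling to an empty level, with amplitude $a(\mathbf r)$, detuning $d$ and recoil $\mathbf Q$, gives the shift $-a\,(d+\mathbf Q\cdot\mathbf p/m)^{-1}a$. A weak linear modulation of $a$ generates a term of the form $\mathbf r\cdot\mathbf v(\mathbf p)$, and several beams can be combined to shape $\mathbf v$. We do not analyse a specific level scheme. Equation (13) gives the signal for any odd divergence-free field that is realised.

## IV. Dichroic probe for a trapped cloud

In a finite system the total DIR of a uniform force is zero, because $x$ and $y$ commute. For a Chern insulator this appears as a cancellation between bulk and edge, which must be separated to observe quantization [6,17]. We now show that the smoothed drive does not suffer this cancellation.

Take a finite cloud with an arbitrary Hamiltonian and a nondegenerate ground state, in which $\langle O^\dagger O\rangle$ and $\langle OO^\dagger\rangle$ are finite. The golden rule and completeness give $\Delta\Gamma=\pi\mathcal E^2\langle[O^\dagger,O]\rangle$.

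In momentum space $o=i\mathbf v\cdot\nabla$ and $o^\dagger=i\mathbf v^*\cdot\nabla$. By the Jacobi identity, the Lie bracket of $\mathbf v^*$ and $\mathbf v$ has stream function $-2iS$. For radial $S$ this yields

$$
[o^\dagger,o]=2i\,(\partial_{p_y}S\,\partial_{p_x}-\partial_{p_x}S\,\partial_{p_y})=\frac{2S'(p)}{p}\,L_z.
$$

We arrive at the sum rule

$$
\Delta\Gamma=2\pi\mathcal E^2\Big\langle\sum_i\frac{S'(p_i)}{p_i}\,L_{z,i}\Big\rangle, \tag{19}
$$

which is exact for any interaction. The excited states, including edge modes and phonons, have been summed over.

There are two simple checks. A uniform force has $S\equiv1$ and gives zero. The shear $G=-\frac i2(p_x+ip_y)^2$ has $S=p^2$ and gives $4\pi\mathcal E^2\langle L_z\rangle$. With $\langle L_z\rangle=\ell N/2$, this equals the right-hand side of Eq. (13) and reproduces the Hall-viscosity relation of Ref. [9].

We evaluate Eq. (19) for a BdG ground state in a smooth trap of size $L$. With $\mathbf x=\mathbf r/L$, the Hamiltonian is the Weyl quantization of the local BdG matrix with $\xi=p^2/2m-\mu(\mathbf x)$ and gap $\Delta(\mathbf x,p)e^{i\ell\phi}$. We assume the following.

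- The function $\mu$ is smooth, and the set $\mu=0$ has zero area.
- The amplitude $\Delta$ is real, and $\Delta e^{i\ell\phi}$ is smooth and rapidly decreasing in $\mathbf p$.
- Outside a bounded region, $\mu$ is a negative constant and $\Delta=0$.
- The local energy $E(\mathbf x,p)$ is nonzero for $p\neq0$.

The trap need not be circular. The gap may close at $p=0$ on the curve $\mu=0$, which carries the Majorana edge modes.

Let $n(\mathbf x,p)=\frac12(1-\xi/E)$, and let $f$ be a smooth radial function with compact support away from $p=0$. We prove in the appendix that

$$
\Big\langle\sum_i f(p_i)L_{z,i}\Big\rangle=\frac\ell2\,L^2\int d^2x\int_{\mathbf p}f(p)\,n(\mathbf x,p)+O(L). \tag{20}
$$

This is a momentum-resolved version of the relation $\langle L_z\rangle=\ell N/2$, known for $p$-wave pairing in a trap [18].

The function $S'$ from Eq. (15) is supported in $[\lambda/2,\lambda]$, so we may take $f=S'/p$:

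$$
\Delta\Gamma=\frac\ell2\,\mathcal E^2L^2\int d^2x\int_0^\infty dp\,S'(p)\,n(\mathbf x,p)+O(L).
$$

Here $\int S'dp=1$, and $\int|S'|dp$ is independent of $\lambda$. As $p\to0$, $n(\mathbf x,p)$ tends to $1$ where $\mu>0$ and to $0$ where $\mu<0$. Dominated convergence then gives

$$
\boxed{\;\lim_{\lambda\to0}\lim_{L\to\infty}\frac{\Delta\Gamma}{\mathcal A_{\rm top}}=\tfrac12\,\mathcal E^2\,C\;} \tag{21}
$$

where $\mathcal A_{\rm top}$ is the area of the region $\mu>0$ and $C=\ell$ is its Chern number. If $\mu<0$ everywhere, $\Delta\Gamma/L^2$ tends to zero instead. No frequency window or spatial selection is needed.

Equation (19) depends on the drive only through $S$. Equation (21) therefore holds for every $j$ in Eq. (6), once the drive is smoothed. In particular, it holds for ordinary circular shaking that is switched off for the slowest atoms.

## V. Conclusion

A circular drive acting on the relative momentum of Cooper pairs measures the Chern number of a topological superfluid without the $O(\Delta^2/\mu^2)$ correction of Ref. [8]. The quantization holds at any pairing strength, includes the collective modes, and needs no conserved spin. It also holds for the total signal of a large, smoothly trapped BdG cloud.

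The sum rule (19) is an exact many-body identity. Its quantized value, like Eq. (1), is a result of BCS theory, and we do not claim that correlations beyond that theory leave it unchanged. The trapped result also uses the smoothness of the confinement and does not cover hard walls. These corrections, and the design of a practical drive, remain to be studied.

## Appendix: Angular momentum distribution in a smooth trap

Here we prove Eq. (20). Set $\varepsilon=1/L$, so that $\mathbf p=-i\varepsilon\nabla_{\mathbf x}$. We use the following facts from the semiclassical Weyl calculus [19].

- Operator products have the symbol $a\star b=ab+\frac{i\varepsilon}2\{a,b\}+O(\varepsilon^2)$, where $\{a,b\}=\nabla_{\mathbf x}a\cdot\nabla_{\mathbf p}b-\nabla_{\mathbf p}a\cdot\nabla_{\mathbf x}b$. The remainder lies in the product symbol class.
- An operator with Schwartz symbol $a$ has trace $(2\pi\varepsilon)^{-2}\int d^2x\,d^2p\,\mathrm{tr}\,a$ and trace norm $O(\varepsilon^{-2})$.

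Let $H$ have symbol $\mathsf h=\mathbf h\cdot\boldsymbol\tau$, with $|\mathbf h|=E$. Let $H_\infty$ be the gapped, translation-invariant Hamiltonian outside the trap, and put $W=H-H_\infty$. The operator $f(p)L_z$ has symbol $a/\varepsilon$, where

$$
a=(\mathbf x\times\mathbf p)f(p)=-p\,(\mathbf x\cdot\hat{\boldsymbol\phi})f(p).
$$

It is odd under transposition and so acts as the identity on Nambu indices. The left-hand side of Eq. (20) is therefore

$$
I=-\frac1{4\varepsilon}\mathrm{Tr}\big[(\mathrm{sgn}\,H-\mathrm{sgn}\,H_\infty)\,\mathrm{Op}(a)\big].
$$

Using $\mathrm{sgn}\,H=\pi^{-1}\,\mathrm{PV}\!\int d\omega\,(H-i\omega)^{-1}$ and the resolvent identity, we find

$$
I=\frac1{4\pi\varepsilon}\mathrm{PV}\!\int d\omega\,\mathrm{Tr}\big[(H-i\omega)^{-1}B_\omega\big],\qquad B_\omega=W(H_\infty-i\omega)^{-1}\mathrm{Op}(a). \tag{A1}
$$

The symbol of $W$ has compact support in $\mathbf x$, and $a$ has compact support in $\mathbf p$. Thus $B_\omega$ has a Schwartz symbol, with seminorms $O((1+|\omega|)^{-1})$.

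For $p$ in the support of $f$, the matrix $\mathsf h-i\omega$ is invertible for all real $\omega$. Its $\star$-inverse there is $g_0+\varepsilon g_1+O(\varepsilon^2)$, with

$$
g_0=\frac{\mathsf h+i\omega}{E^2+\omega^2},\qquad g_1=\frac i2\sum_{b=1}^2 g_0\big(\partial_{x_b}\mathsf h\,g_0\,\partial_{p_b}\mathsf h-\partial_{p_b}\mathsf h\,g_0\,\partial_{x_b}\mathsf h\big)g_0.
$$

Let $g_\infty$ be the symbol of $(H_\infty-i\omega)^{-1}$, and define the compactly supported symbol

$$
q_\omega=-(g_0-g_\infty)a-\varepsilon g_1a-\frac{i\varepsilon}2\{g_0-g_\infty,a\}.
$$

The composition formula gives

$$
B_\omega=(H-i\omega)\,\mathrm{Op}(q_\omega)+\varepsilon^2R_\omega.
$$

Both $R_\omega$ and $\partial_\omega R_\omega$ have trace norm $O(\varepsilon^{-2}(1+|\omega|)^{-1})$.

The remainder must be estimated without a gap for $H$, because of the edge modes. For $|\omega|>1$, the bound $\|(H-i\omega)^{-1}\|\le1/|\omega|$ makes its integral convergent. For $|\omega|<1$, split $R_\omega=R_0+(R_\omega-R_0)$. The first term is controlled by

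$$
\Big\|\mathrm{PV}\!\int_{-1}^1d\omega\,(H-i\omega)^{-1}\Big\|\le\pi.
$$

The second is $O(|\omega|\varepsilon^{-2})$ in trace norm, which cancels the singularity of the resolvent. The remainder thus contributes $O(\varepsilon^{-1})$ to Eq. (A1).

It remains to integrate $\mathrm{tr}\,q_\omega$. The Poisson bracket integrates to zero over phase space. The term $\mathrm{tr}(g_0-g_\infty)$ is odd in $\omega$ and drops out too. The identity $\mathrm{tr}\,\tau_i\tau_j\tau_k=2i\epsilon_{ijk}$ gives

$$
\mathrm{tr}\,g_1=\frac{2\sum_b\mathbf h\cdot\partial_{x_b}\mathbf h\times\partial_{p_b}\mathbf h}{(E^2+\omega^2)^2}.
$$

The azimuthal angle of $\hat{\mathbf h}$ is $-\ell\phi$ and does not depend on $\mathbf x$. Hence

$$
\int d\omega\,\mathrm{tr}\,g_1=\pi\sum_b\hat{\mathbf h}\cdot\partial_{x_b}\hat{\mathbf h}\times\partial_{p_b}\hat{\mathbf h}=-\frac{2\pi\ell}{p}\,\hat{\boldsymbol\phi}\cdot\nabla_{\mathbf x}n.
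$$

Substitution into Eq. (A1) yields

$$
I=-\frac{\ell}{2(2\pi\varepsilon)^2}\int d^2x\,d^2p\;f\,(\mathbf x\cdot\hat{\boldsymbol\phi})(\hat{\boldsymbol\phi}\cdot\nabla_{\mathbf x}n)+O(\varepsilon^{-1}).
$$

Since $n$ has compact support in $\mathbf x$, an integration by parts gives Eq. (20).
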